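# Left-symmetric bialgebroids always integrate, and their doubles are universal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu, Sheng and Bai proved that left-symmetric bialgebroids are equivalent to Manin triples. We extend their theorem to arbitrary Lagrangian splittings and add a third, global, equivalent object. Every left-symmetric bialgebroid, and every quasi-left-symmetric bialgebroid, corresponds to a unique source-simply connected Lie groupoid with a flat structure and a multiplicative tensor. No integrability hypothesis is needed. We also show that every Lie algebroid is Morita equivalent to the double of a left-symmetric bialgebroid. In particular, the double need not be integrable, although its two halves always are.

## 1. Introduction

Pre-symplectic algebroids are equivalent to symplectic Lie algebroids $(E,\omega)$, and their Dirac structures are the Lagrangian subalgebroids [LSB2]. We use this language throughout.

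A *Lagrangian splitting* is a decomposition $E=A\oplus B$ into Lagrangian subbundles. It is a *Manin quasi-triple* if $A$ is Dirac, and a *Manin triple* if both $A$ and $B$ are Dirac. We call $E$ the *double*. A *Manin pair* $(E,A)$ consists of $E$ and one Dirac structure.

### Previous results

The theorem we improve is the following.

> **Theorem** [LSB1]. Manin triples correspond bijectively to left-symmetric bialgebroids.

The same paper characterizes the graphs that are Dirac structures by a Maurer–Cartan equation. The other closest results are these.

- Over a point, the theorem is due to Bai [Ba]. Liu [Li] extended that case to quasi-triples and studied twisting. A recent general framework, also over a point, is [LBG].
- Over a manifold, exact pre-symplectic algebroids are classified in [LSB2]. Manin triples are studied as para-Kähler Lie algebroids in [BB]. The deformation theory of Koszul–Vinberg structures is developed in [LLS].
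- Pham [Ph] describes the global counterpart of a symplectic Lie algebroid, assuming that an integrating groupoid is given.
- For Lie bialgebras, Lie bialgebroids and quasi-Lie bialgebroids, integration theorems are due to Drinfeld [Dr], Mackenzie–Xu [MX] and Iglesias-Ponte–Laurent-Gengoux–Xu [ILX]. The last two must assume that the underlying algebroid is integrable.

I know of no earlier theorem of Drinfeld–Mackenzie–Xu type for left-symmetric bialgebroids, and of no earlier determination of their possible doubles.

### New results

The objects in the following statements are defined in §3 and §4.

**Theorem A.** Symplectic Lie algebroids with a Lagrangian splitting correspond bijectively to proto-left-symmetric bialgebroids $(\nabla,D,\varphi,\psi)$. The first summand is Dirac if and only if $\psi=0$, and the second if and only if $\varphi=0$.

The case $\varphi=\psi=0$ is the theorem of [LSB1].

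**Theorem B.**

1. The Lie algebroid of every left-symmetric algebroid is integrable.
2. There are canonical bijections between the isomorphism classes of
   - Manin quasi-triples,
   - quasi-left-symmetric bialgebroids $(\nabla,D,\varphi)$,
   - source-simply connected quasi-left-symmetric groupoids $(G,\nabla,H,\varphi)$.

   For $\varphi=0$ they restrict to bijections between Manin triples, left-symmetric bialgebroids and source-simply connected left-symmetric groupoids.
3. Replacing the complement $A^*$ by the graph of a symmetric map $r:A^*\to A$ leaves $(G,\nabla)$ unchanged and replaces $(H,\varphi)$ by
$$H_r=H+r^R-r^L,\qquad \varphi_r=\varphi+\delta_*r-[\![r,r]\!].$$
Hence Manin pairs correspond to these groupoids modulo such twists. The graph of $r$ is Dirac if and only if $\varphi_r=0$.

A *thickening* of a Lie algebroid $C\to N$ is its pull-back $p^!C$ to an open disc bundle $p:U\to N$ in a vector bundle. It is Morita equivalent to $C$ in the sense of [Gi], and contains $C$ as a subalgebroid over the zero section. A representation of $C$ on $V$ is *faithful* if the map from $C$ to the algebroid $\mathfrak D(V)$ of derivations of $V$ is fibrewise injective.

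**Theorem C.**

1. Every Lie algebroid has a thickening that is the double of a left-symmetric bialgebroid. In particular, there are Manin triples with non-integrable double.
2. A Lie algebroid has a thickening that is one half of a Manin triple if and only if it has a faithful representation.
3. A Manin pair $(E,A)$ extends to a Manin triple near every point where the anchor of $A$ is injective. In general it need not extend near any point.

Theorem A is a direct computation. The main contributions are Theorems B and C. By C(1), Theorem B cannot be proved by integrating the double.

### Sources of the methods

The form of Theorem B is modelled on [MX, ILX]. For $\varphi=0$, the vector fields $X_\xi$ below form the dressing action of a matched pair. Such actions are studied in [Ma], and related integration results for a given groupoid are in [BCH]. We construct them directly from a Bott connection, which also works for $\varphi\ne0$.

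B(1) and C(2) adapt the classical link between left-symmetric algebras and étale affine representations (see [Bu]). C(1) uses the symplectic prolongation of [LMM] and a real-time version of the construction of adapted complex structures from the geodesic flow (see [HK]).

## 2. Conventions and standard facts

Algebroids and representations have positive rank. The arrow space of a Lie groupoid may be non-Hausdorff, but its base and source fibres are Hausdorff. On the arrow space we work with local sections.

**Lie theory** [MM, §3]. A subalgebroid of an integrable Lie algebroid, possibly over a submanifold, is integrable. An integrable algebroid has a unique source-simply connected integration, and algebroid morphisms integrate uniquely to morphisms from this groupoid. Non-integrable Lie algebroids exist [AM].

**Jacobiators.** Let $E\to M$ have an anchor $\rho$ and a skew bracket satisfying the Leibniz rule. Put $J(e,e',e'')=[[e,e'],e'']+\text{cyclic}$. Then
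$$J(e,e',ue'')=uJ(e,e',e'')+\big(\rho[e,e']-[\rho e,\rho e']\big)(u)\,e''. \tag{1}$$
So $J$ is a tensor if $\rho$ preserves brackets.

**Pull-backs** (cf. [HM]). Suppose $\rho$ preserves brackets, and let $p:U\to M$ be a submersion. The bundle
$$p^!E=\{(v,e)\in TU\oplus p^*E: dp(v)=\rho e\}$$
has anchor $(v,e)\mapsto v$ and bracket
$$\Big[\big(X,\sum u_ie_i\big),\big(Y,\sum u'_je_j\big)\Big]=\Big([X,Y],\ \sum u_iu'_j[e_i,e_j]+\sum X(u'_j)e_j-\sum Y(u_i)e_i\Big). \tag{2}$$
It is locally spanned by pairs $(X,p^*e)$, on which the bracket is componentwise. Hence its Jacobiator is the tensor $(0,J)$.

## 3. Arbitrary Lagrangian splittings

We write $x,y$ for sections of $A\to M$, and $\xi,\eta,\zeta$ for sections of $A^*$.

A *product* on $A$ consists of an anchor $a:A\to TM$ and an $\mathbb R$-bilinear operation $\nabla$ with
$$\nabla_{ux}y=u\nabla_xy,\qquad \nabla_x(uy)=u\nabla_xy+a(x)(u)\,y .$$
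Put $[x,y]_A=\nabla_xy-\nabla_yx$, and let $\nabla_x$ act on $A^*$ by duality.

The product is *left-symmetric* if $[\nabla_x,\nabla_y]=\nabla_{[x,y]_A}$. This identity holds on $A$ if and only if it holds on $A^*$, because either version forces $a$ to preserve brackets. In that case $(A,[\,,]_A,a)$ is a Lie algebroid.

Let $(\nabla,a)$ be a product on $A$, and let $(D,b)$ be a product on $A^*$ with commutator $[\,,]_*$. Regard $\chi\in\Gamma(\wedge^kA\otimes A)$ as a skew $k$-linear map from $A^*$ to $A$. Define
$$\delta_*\chi(\xi_0,\dots,\xi_k)=\sum_i(-1)^iD_{\xi_i}\big(\chi(\dots\widehat{\xi_i}\dots)\big)+\sum_{i<j}(-1)^{i+j}\chi([\xi_i,\xi_j]_*,\dots\widehat{\xi_i}\dots\widehat{\xi_j}\dots),$$
$$(\mathfrak L_x\chi)(\xi_1,\dots,\xi_k)=[x,\chi(\xi_1,\dots,\xi_k)]_A-\sum_i\chi(\xi_1,\dots,\nabla_x\xi_i,\dots,\xi_k).$$
Exchanging $A$ and $A^*$ defines $\delta$ and $\mathfrak L_\xi$. These are the operators of [LSB1].

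Call $\varphi\in\Gamma(\wedge^2A\otimes A)$ *admissible* if $\langle\zeta,\varphi(\xi,\eta)\rangle+\text{cyclic}=0$. Define admissibility of $\psi\in\Gamma(\wedge^2A^*\otimes A^*)$ in the same way.

**Definition.** A *proto-left-symmetric bialgebroid* consists of products $\nabla,D$ and admissible tensors $\varphi,\psi$ such that
$$\begin{aligned}
\delta[\xi,\eta]_*&=\mathfrak L_\xi\delta\eta-\mathfrak L_\eta\delta\xi+\psi(\varphi(\xi,\eta),\cdot), &\qquad \delta_*^2x+\mathfrak L_x\varphi&=0,\\
\delta_*[x,y]_A&=\mathfrak L_x\delta_*y-\mathfrak L_y\delta_*x+\varphi(\psi(x,y),\cdot), & \delta^2\xi+\mathfrak L_\xi\psi&=0,
\end{aligned}\tag{3}$$
and
$$\delta_*\varphi=0,\qquad \delta\psi=0. \tag{4}$$
It is a *quasi-left-symmetric bialgebroid* if $\psi=0$.

When $\psi=0$, the equation $\delta^2\xi=0$ says that $\nabla$ is left-symmetric. When $\varphi=\psi=0$, we recover exactly the left-symmetric bialgebroids of [LSB1].

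### Proof of Theorem A

A Lagrangian splitting identifies $E$ with $A\oplus A^*$, where
$$\omega(x+\xi,y+\eta)=\langle\xi,y\rangle-\langle\eta,x\rangle .$$
Consider any skew bracket on this bundle that satisfies the Leibniz rule for an anchor $\rho=a+b$. The equation $[x,\xi]=\nabla_x\xi-D_\xi x$ defines, by duality, products $\nabla$ and $D$. Put $\varphi(\xi,\eta)=\mathrm{pr}_A[\xi,\eta]$ and $\psi(x,y)=\mathrm{pr}_{A^*}[x,y]$. Both are tensors.

*Closedness of $\omega$.* The Cartan formula gives
$$d\omega(\xi,\eta,x)=\big\langle[\xi,\eta]_*-\mathrm{pr}_{A^*}[\xi,\eta],\,x\big\rangle,\qquad d\omega(\xi,\eta,\zeta)=\langle\zeta,\varphi(\xi,\eta)\rangle+\text{cyclic}.$$
Exchanging $A$ and $A^*$ only changes the sign of $\omega$. So $d\omega=0$ if and only if $\varphi,\psi$ are admissible and
$$[x,y]=[x,y]_A+\psi(x,y),\qquad [x,\xi]=\nabla_x\xi-D_\xi x,\qquad [\xi,\eta]=[\xi,\eta]_*+\varphi(\xi,\eta). \tag{5}$$
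It remains to show that, for such a bracket, $J=0$ is equivalent to (3) and (4).

*Mixed triples.* From (5),
$$\begin{aligned}
[[\xi,\eta],x]&=D_{[\xi,\eta]_*}x-\nabla_x[\xi,\eta]_*+[\varphi(\xi,\eta),x]_A+\psi(\varphi(\xi,\eta),x),\\
[\xi,[\eta,x]]&=D_\xi D_\eta x-\nabla_{D_\eta x}\xi-[\xi,\nabla_x\eta]_*-\varphi(\xi,\nabla_x\eta).
\end{aligned}$$
Therefore
$$\begin{aligned}
\mathrm{pr}_AJ(\xi,\eta,x)&=-(\delta_*^2x+\mathfrak L_x\varphi)(\xi,\eta),\\
\mathrm{pr}_{A^*}J(\xi,\eta,x)&=-\big(\delta[\xi,\eta]_*-\mathfrak L_\xi\delta\eta+\mathfrak L_\eta\delta\xi\big)(x)+\psi(\varphi(\xi,\eta),x).
\end{aligned}$$
By symmetry, (3) is equivalent to the vanishing of $J$ on the mixed triples $(\xi,\eta,x)$ and $(x,y,\xi)$.

*Pure triples.* Assume (3). Any two sections, each in $A$ or $A^*$, can be completed to a mixed triple. So (1) shows that $\rho$ preserves brackets.

The derivation $d^2$ then vanishes on functions and sends a 1-form $\alpha$ to $\alpha\circ J$. Hence $0=d^2\omega(\xi,\eta,\zeta,x)$ is a signed sum of four terms $\omega(J(\cdot,\cdot,\cdot),\cdot)$. Three of them involve mixed triples, so $\mathrm{pr}_{A^*}J(\xi,\eta,\zeta)=0$.

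Finally, (5) gives
$$\mathrm{pr}_AJ(\xi,\eta,\zeta)=\sum_{\rm cyc}\big(\varphi([\xi,\eta]_*,\zeta)-D_\zeta(\varphi(\xi,\eta))\big)=-\delta_*\varphi(\xi,\eta,\zeta).$$
Triples in $A$ are treated symmetrically. ∎

## 4. Left-symmetric groupoids

Let $G\rightrightarrows M$ be a Lie groupoid with source $s$, target $t$ and connected, simply connected source fibres. Put $F=\ker ds$. The Lie algebroid of $G$ is $A=F|_M$, with anchor $a=dt$. Right translation identifies $F$ with $t^*A$. The invariant vector fields
$$x^R(g)=dR_g\,x(tg),\qquad x^L(g)=dL_g\big((x-ax)(sg)\big)$$
satisfy $dt(x^L)=0$ and $[x^R,y^L]=0$.

We use the following elementary fact. If a vector bundle on $G$ has a flat connection along $F$, then every section over $M$ extends uniquely to a smooth parallel section. Existence and uniqueness follow by parallel transport in the simply connected fibres. Smoothness propagates along each fibre through submersion charts of $s$.

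A *flat structure* on $G$ is a right-invariant, flat, torsion-free connection $\nabla$ on the source fibres. The formula $\nabla_{x^R}y^R=(\nabla_xy)^R$ identifies flat structures with left-symmetric products that induce the Lie algebroid structure of $A$. Fix one.

Parallel transport from $1_{sg}$ to $g$ gives a map
$$A^*_{sg}\to F_g^*=A^*_{tg},\qquad \xi\mapsto g\xi .$$
By right invariance this is an action of $G$ on $A^*$. The map $(g,\xi)\mapsto g\xi\in F_g^*$ identifies the action groupoid with $F^*$, so $F^*\rightrightarrows A^*$ is a Lie groupoid.

Write $d_Ff=df|_F$. A local function $f$ on $G$ is *affine* if $d_Ff$ is parallel. A bundle map $H:F^*\to TG$ defines
$$X_f=H(d_Ff),\qquad f\triangleright f'=X_f(f'),\qquad \{f,f'\}=f\triangleright f'-f'\triangleright f .$$
For $\chi\in\Gamma(\wedge^kA\otimes A)$ and $\sigma_i\in F_g^*$, put
$$\chi^R(\sigma_1,\dots,\sigma_k)=\chi(\sigma_1,\dots,\sigma_k)^R(g),\qquad \chi^L(\sigma_1,\dots,\sigma_k)=\chi(g^{-1}\sigma_1,\dots,g^{-1}\sigma_k)^L(g).$$

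**Definition.** Let $\varphi$ be admissible. Then $(G,\nabla,H,\varphi)$ is a *quasi-left-symmetric groupoid* if the following hold for all local affine functions $f_1,f_2,f_3$.

- **(G0)** $H$ is multiplicative, that is, a groupoid morphism from $F^*\rightrightarrows A^*$ to $TG\rightrightarrows TM$.
- **(G1)** $\{f_1,f_2\}$ is affine.
- **(G2)** $[X_{f_1},X_{f_2}]-X_{\{f_1,f_2\}}=(\varphi^R-\varphi^L)(d_Ff_1,d_Ff_2)$.
- **(G3)** $\sum_{\rm cyc}\big([X_{f_1},\varphi^R(d_Ff_2,d_Ff_3)]-\varphi^R(d_F\{f_1,f_2\},d_Ff_3)\big)=0$.

It is a *left-symmetric groupoid* if $\varphi=0$. Then (G3) is vacuous, and (G2) is the left-symmetry identity
$$f_1\triangleright(f_2\triangleright f)-(f_1\triangleright f_2)\triangleright f=f_2\triangleright(f_1\triangleright f)-(f_2\triangleright f_1)\triangleright f$$
for affine $f_1,f_2$ and arbitrary $f$.

For $\xi\in\Gamma(A^*)$, let $\sigma_\xi(g)=g\,\xi(sg)$. This section of $F^*$ is parallel, hence closed on the fibres. So $\sigma_\xi=d_F\ell_\xi$ for a unique function $\ell_\xi$ vanishing on $M$. Every affine function is locally of the form $\ell_\xi+s^*u$. We write $X_\xi=H(\sigma_\xi)$, and $H(g,\xi)$ for the value of $H$ on $g\xi\in F_g^*$.

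Under (G0), $X_\xi$ is $s$-projectable. Adding functions $s^*u$ to $f_1,f_2$ then changes $\{f_1,f_2\}$ only by a function of the same kind. So it suffices to test (G1)–(G3) on the functions $\ell_\xi$.

## 5. Proof of Theorem B

### 5.1. Integrability

Let $(A,\nabla,a)$ be left-symmetric. On $A\oplus\mathbb R$ define
$$\widehat\nabla_x(y,u)=(\nabla_xy+ux,\ a(x)u).$$
Then
$$\widehat\nabla_x\widehat\nabla_z(y,u)=\big(\nabla_x\nabla_zy+u\nabla_xz+a(x)(u)z+a(z)(u)x,\ \ a(x)a(z)u\big).$$
Antisymmetrizing in $x,z$ gives $\widehat\nabla_{[x,z]_A}(y,u)$, so $\widehat\nabla$ is a representation. It is faithful because
$$\widehat\nabla_x(0,1)=(x,0). \tag{6}$$
Thus $A$ is a subalgebroid of $\mathfrak D(A\oplus\mathbb R)$, which is the Lie algebroid of the general linear groupoid of $A\oplus\mathbb R$. By §2, $A$ is integrable. This proves B(1).

From now on, fix the source-simply connected integration $(G,\nabla)$.

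### 5.2. Multiplicativity as a differential equation

Let $(D,b)$ be any product on $A^*$. Call $H$ *adapted to $D$* if, for all $\xi$ and $x$,
$$X_\xi|_M=b\xi,\qquad dt(X_\xi)=b\sigma_\xi,\qquad [X_\xi,x^R](g)=dR_g(D_{g\xi}x). \tag{7}$$

**Lemma 1.** $H$ is multiplicative if and only if it is adapted to some product $D$. This product is unique.

*Proof.* Uniqueness follows by restricting (7) to $M$.

Let $\Phi_\tau$ be the local flow of $x^R$. It satisfies $s\Phi_\tau=s$ and $\Phi_\tau(gh)=\Phi_\tau(g)h$. The last equation in (7) is equivalent to
$$\tfrac{d}{d\tau}\big|_0\,d\Phi_{-\tau}H(\Phi_\tau g,\xi)=-dR_g(D_{g\xi}x). \tag{8}$$

Write $\bullet$ for the multiplication of $TG$. Let $v'\in T_hG$, and let $v_\tau\in T_{\Phi_\tau g}G$ be a curve with $ds(v_\tau)=dt(v')$. Then
$$\tfrac{d}{d\tau}\big|_0\,d\Phi_{-\tau}(v_\tau\bullet v')=dR_h\,\tfrac{d}{d\tau}\big|_0\,d\Phi_{-\tau}v_\tau. \tag{9}$$
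Indeed, $d\Phi_{-\tau}(v_\tau\bullet v')=(d\Phi_{-\tau}v_\tau)\bullet v'$. The vector $y_\tau=d\Phi_{-\tau}v_\tau-v_0$ lies in $F_g$, and $(v_0+y_\tau)\bullet v'=v_0\bullet v'+dR_h\,y_\tau$.

*Suppose $H$ is multiplicative.* Let $b:A^*\to TM$ be its map on units. The first two equations of (7) hold, and $X_\xi$ is $s$-related to $b\xi$. Hence
$$D_\xi x:=[X_\xi,x^R]\big|_M$$
is a section of $A$. We have $X_{u\xi}=(s^*u)X_\xi$ and $(ux)^R=(t^*u)x^R$. So $D_\xi x$ is tensorial in $\xi$ and satisfies the Leibniz rule in $x$ with anchor $b$. It is therefore dual to a product on $A^*$.

By definition, (8) holds at units. Apply (9) with $g=1_{th}$, $v_\tau=H(\Phi_\tau g,h\xi)$ and $v'=H(h,\xi)$. Since $v_\tau\bullet v'=H(\Phi_\tau h,\xi)$, we obtain (8) at $h$.

*Suppose $H$ is adapted.* Applying $ds$ to (8) shows that $ds\,H(g,\xi)$ is constant along the source fibre. So it equals $b\xi$.

Fix $h$ and $\xi\in A^*_{sh}$. The formula
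$$\Delta(gh)=H(gh,\xi)-H(g,h\xi)\bullet H(h,\xi)$$
now defines a section of $TG$ along $s^{-1}(sh)$. By (8) and (9), it is invariant under the flows of all $x^R$. It vanishes at $h$, and compositions of these flows act transitively on the connected fibre. So $\Delta=0$. ∎

Given $D$ and an admissible $\varphi$, equip $E=A\oplus A^*$ with the bracket (5), taking $\psi=0$. We do not yet assume the Jacobi identity. Put
$$W=\{(v,\sigma)\in TG\oplus F^*: dt(v)=b\sigma\}.$$
A section $w=(X,\sigma)$ of $W$ acts on $F=t^*A$ and on $F^*=t^*A^*$ by
$$D_w(f\,t^*e)=X(f)\,t^*e+f\,D_\sigma e .$$
This is well defined because $dt(X)=b\sigma$, and it is compatible with the pairing.

**Lemma 2.** Let $H$ be adapted to $D$, and put $w_\xi=(X_\xi,\sigma_\xi)\in\Gamma(W)$.

1. $\rho[x,\xi]=[ax,b\xi]$.
2. $D_{w_\xi}\sigma_\eta=d_F(X_\xi\ell_\eta)$, and this section restricts to $D_\xi\eta$ on $M$.
3. (G3) is equivalent to $\delta_*\varphi=0$.
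4. (G1) and (G2) together are equivalent to
$$d_F\{\ell_\xi,\ell_\eta\}=\sigma_{[\xi,\eta]_*},\qquad [X_\xi,X_\eta]-\varphi^R(\sigma_\xi,\sigma_\eta)=X_{[\xi,\eta]_*}-\varphi(\xi,\eta)^L. \tag{10}$$

*Proof.* (1) For $u\in C^\infty(M)$ we have $X_\xi(t^*u)=\langle\sigma_\xi,(b^*du)^R\rangle$. Since $\sigma_\xi$ is parallel,
$$x^RX_\xi(t^*u)\big|_M=\langle\xi,\nabla_xb^*du\rangle=a(x)b(\xi)u-b(\nabla_x\xi)u .$$
Apply the last equation of (7) to $t^*u$ and restrict to $M$. This gives $[b\xi,ax]+b(\nabla_x\xi)=a(D_\xi x)$, as required.

(2) By (7) and the Leibniz rule, $D_{w_\xi}Y=[X_\xi,Y]$ for every $Y\in\Gamma(F)$. Hence
$$\langle D_{w_\xi}\sigma_\eta,Y\rangle=X_\xi Y\ell_\eta-[X_\xi,Y]\ell_\eta=YX_\xi\ell_\eta .$$
The claim on $M$ holds because $X_\xi$ is tangent to $M$ and $\sigma_\eta-t^*\eta$ vanishes there.

(3) Since $[\,,]_*$ is the commutator of $D$, we have $\delta_*\varphi(\xi,\eta,\zeta)=\sum_{\rm cyc}(D_\xi\varphi)(\eta,\zeta)$. Expand
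$$[X_\xi,\varphi^R(\sigma_\eta,\sigma_\zeta)]=D_{w_\xi}\big(\varphi^R(\sigma_\eta,\sigma_\zeta)\big)$$
by the Leibniz rule, sum cyclically, and use part 2. The left side of (G3) on $\ell_\xi,\ell_\eta,\ell_\zeta$ becomes $(\delta_*\varphi)^R(\sigma_\xi,\sigma_\eta,\sigma_\zeta)$.

(4) By part 2, $d_F\{\ell_\xi,\ell_\eta\}$ equals $[\xi,\eta]_*$ on $M$. So it is parallel exactly when the first equation of (10) holds. Given that equation, (G2) is the second. ∎

### 5.3. A Bott connection

Assume in this subsection that $\rho$ preserves brackets. Then $P=t^!E$ is defined, and
$$P=K\oplus W,\qquad K=\{(x^R,x)\}\cong F .$$
The subbundle $K$ is closed under the bracket. The projection onto $W$ is $\pi(v,x+\sigma)=(v-x^R,\sigma)$.

For $k\in\Gamma(K)$, the formula $\widetilde\nabla_kw=\pi[k,w]$ defines a connection on $W$ along $F$. Its curvature on $(k,k',w)$ is $-\pi J_P(k,k',w)$, where $J_P=(0,J)$ is the Jacobiator of $P$. By (2) and (5),
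$$\widetilde\nabla_{x^R}(X,\sigma)=\big([x^R,X]+(D_\sigma x)^R,\ \nabla_{x^R}\sigma\big). \tag{11}$$
Comparing with (7), we obtain:

> $(*)$ $H$ is adapted to $D$ if and only if each $w_\xi$ is a parallel section of $W$ equal to $(b\xi,\xi)$ on $M$.

Call a section $w$ of $P$ *normal* if $[\Gamma(K),w]\subset\Gamma(K)$. Equivalently, $\pi w$ is parallel.

**Lemma 3.** Let $H$ be adapted to $D$. Then (G1) and (G2) hold if and only if every $[w_\xi,w_\eta]$ is normal.

*Proof.* By (2) and (5),
$$[w_\xi,w_\eta]=\big([X_\xi,X_\eta],\ \varphi(\sigma_\xi,\sigma_\eta)+D_{w_\xi}\sigma_\eta-D_{w_\eta}\sigma_\xi\big).$$
By Lemma 2(2), the equations (10) therefore say precisely that
$$\pi[w_\xi,w_\eta]=w_{[\xi,\eta]_*}-\big(\varphi(\xi,\eta)^L,0\big). \tag{12}$$
The right side is parallel by (11).

The two sides of (12) always agree on $M$. For the second components this is Lemma 2(2). For the first components it follows from $[b\xi,b\eta]=b[\xi,\eta]_*+a\varphi(\xi,\eta)$ and $y^L|_M=y-ay$. So (12) holds exactly when its left side is parallel. ∎

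### 5.4. Proof of B(2)

Theorem A identifies quasi-triples with quasi-left-symmetric bialgebroids. We now match these with pairs $(H,\varphi)$ on $(G,\nabla)$.

*Integration.* Let $(\nabla,D,\varphi)$ be a quasi-left-symmetric bialgebroid. Then $E$ and $P$ are Lie algebroids, so $\widetilde\nabla$ is flat.

For $\xi\in A^*_m$, transport $(b\xi,\xi)\in W_{1_m}$ along $s^{-1}(m)$. By (11), the second component at $g$ is $g\xi$. Define $H(g,\xi)$ to be the first component. This is a smooth bundle map, and it is adapted to $D$ by $(*)$.

Lemma 1 gives (G0). By the Jacobi identity in $P$, brackets of normal sections are normal, so Lemma 3 gives (G1) and (G2). Lemma 2(3) gives (G3).

*Differentiation.* Let $(G,\nabla,H,\varphi)$ satisfy (G0)–(G3), and let $D$ be the product given by Lemma 1.

We first check that $\rho$ preserves brackets. It does so on $A$, which is a Lie algebroid, and on mixed pairs by Lemma 2(1). For pairs in $A^*$, restricting (10) to $M$ gives $[b\xi,b\eta]=b[\xi,\eta]_*+a\varphi(\xi,\eta)$.

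So §5.3 applies. By $(*)$ and Lemma 3, the sections $w_\xi$ and $[w_\xi,w_\eta]$ are normal. For $k,k'\in\Gamma(K)$, every term of
$$J_P(k,k',w_\xi)\qquad\text{and}\qquad J_P(k,w_\xi,w_\eta)$$
therefore lies in $K$. But $J_P=(0,J)$, and an element of $K$ with zero first component is zero. Thus $J$ vanishes on mixed triples, which is (3). Lemma 2(3) gives (4).

The two constructions are mutually inverse: $H$ determines $D$ by Lemma 1, and $D$ determines $H$ by $(*)$. Both are natural, and isomorphisms of Lie algebroids integrate uniquely to the source-simply connected groupoids. This gives the bijection on isomorphism classes. The tensor $\varphi$ is the same on both sides, so the statement for $\varphi=0$ follows. ∎

### 5.5. Proof of B(3)

A Lagrangian subbundle always has a Lagrangian complement, for instance its image under a compatible complex structure. Once one complement is fixed, the others are the graphs of symmetric maps $r:A^*\to A$. The product $\nabla$ is dual to the action of $A$ on $E/A$, so it does not depend on the complement.

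The bracket of [LSB1] can be written as
$$[\![r,r]\!](\xi,\eta)=r(\nabla_{r\xi}\eta-\nabla_{r\eta}\xi)-[r\xi,r\eta]_A .$$
The projection onto $A$ along the graph of $r$ is $\mathrm{pr}_A-r\,\mathrm{pr}_{A^*}$. Applying it to $[\xi+r\xi,\eta+r\eta]$ and using (5) gives $\varphi_r=\varphi+\delta_*r-[\![r,r]\!]$.

Normality does not depend on the complement either. Consider the section
$$\big(X_\xi+r^R(\sigma_\xi)-(r\xi)^L,\ \ \sigma_\xi+r\sigma_\xi\big)$$
of $P$. It is congruent modulo $K$ to $w_\xi-((r\xi)^L,0)$, so it is normal. Its second component lies in the graph of $r$. On $M$ it equals $(\rho(\xi+r\xi),\ \xi+r\xi)$. By $(*)$ for the new splitting, its first component is $H_r(\sigma_\xi)$. Hence $H_r=H+r^R-r^L$. ∎

## 6. Consequences

**Corollary.** Let $(G,\nabla,H)$ be a source-simply connected left-symmetric groupoid.

1. It has a dual $G^*$ of the same kind, with Lie algebroid $A^*$, and $G^{**}\cong G$.
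2. The bracket $\{\,,\}$ is a Poisson bracket on $G$. Define $q:G\to A$ by $q(g)\in A_{sg}$ and $\langle\xi,q(g)\rangle=\ell_\xi(g)$. Then $q$ is a Poisson local diffeomorphism, where $A$ carries the linear Poisson structure dual to the Lie algebroid $A^*$.

*Proof.* The definition of a left-symmetric bialgebroid is symmetric in $A$ and $A^*$, so part 1 follows from Theorem B.

The map $q$ covers $s$, and the forms $d_F\ell_\xi$ span $F^*$. So $q$ is a local diffeomorphism. The function $\{\ell_\xi,\ell_\eta\}$ vanishes on $M$, so (10) gives $\{\ell_\xi,\ell_\eta\}=\ell_{[\xi,\eta]_*}$. Also $\{\ell_\xi,s^*u\}=s^*(b(\xi)u)$ and $\{s^*u,s^*u'\}=0$. These are the defining brackets of the linear Poisson structure. ∎

**Examples.**

- Over a point, Theorem B identifies Bai's left-symmetric bialgebras with simply connected left-symmetric groups.
- For any left-symmetric algebroid, the data $D=0$, $b=0$, $\varphi=0$ form a bialgebroid, with $H=0$. Twisting by $r$ with $[\![r,r]\!]=0$ gives $D_\xi x=r\nabla_x\xi+[r\xi,x]_A$. This is the bialgebroid associated with $r$ in [LSB1], and it integrates to $H=r^R-r^L$.
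- In particular, the bialgebroid of a pseudo-Hessian manifold integrates to its fundamental groupoid with $H=r^R-r^L$, where $r$ is the inverse metric.

## 7. Proof of Theorem C

We produce Dirac complements by Hamiltonian flows.

**Lemma 4.** Let $(E,\omega)$ be a symplectic Lie algebroid and $\mu$ a function on its base. Define $Z\in\Gamma(E)$ by $\omega(Z,e)=-\rho(e)\mu$. Then $Z$ generates a local flow $\Psi_\tau$ of automorphisms of $(E,\omega)$. Over a critical point $m$ of $\mu$, the flow exists for all $\tau$ and acts on $E_m$ as $\exp(-\tau T)$, where
$$\omega(Te,e')=\mathrm{Hess}_m\mu(\rho e,\rho e'). \tag{13}$$

*Proof.* The derivation $[Z,\cdot]$ generates a local flow of Lie algebroid automorphisms over the flow of $\rho Z$, with $\frac d{d\tau}\Psi_\tau^*e=\Psi_\tau^*[Z,e]$ (see [CF, Appendix]). It preserves $\omega$ by Cartan's formula.

At a critical point $Z(m)=0$, so $m$ is fixed. The flow on $E_m$ is then $\exp(-\tau T)$ with $Te=[Z,e](m)$. Write $Z=\sum z_ie_i$ with $z_i(m)=0$. At $m$ we get $Te=-\sum\rho(e)(z_i)e_i$, and hence
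$$\omega(Te,e')=-\rho(e)\,\omega(Z,e')=\rho(e)\rho(e')\mu .\qquad∎$$

### Proof of C(1)

Let $C\to N$ be a Lie algebroid. Let $p:C^*\to N$ be the projection, and put $E=p^!C$. As in [LMM], define $\theta_\alpha(v,c)=\langle\alpha,c\rangle$ for $\alpha\in C^*$, and put $\omega=d\theta$.

Let $\lambda_c$ be the linear function on $C^*$ defined by $c\in\Gamma(C)$. Then
$$\omega\big((X,p^*c),(X',p^*c')\big)=X\lambda_{c'}-X'\lambda_c-\lambda_{[c,c']}. \tag{14}$$
Let $A=\{(\beta,0)\}\cong p^*C^*$ be the vertical subalgebroid. By (14), $\omega((\beta,0),(v,c))=\langle\beta,c\rangle$. So $A$ is isotropic and pairs perfectly with $E/A=p^*C$. Hence $\omega$ is symplectic and $A$ is Dirac.

At a point $m$ of the zero section we have $E_m=A_m\oplus C_m$, where $C_m$ consists of the elements whose anchor is tangent to $N$. All the functions $\lambda_c$ vanish on $N$, so $C_m$ is Lagrangian by (14).

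Choose a fibre metric, and apply Lemma 4 to $\mu(\alpha)=\frac12|\alpha|^2$. Every $m\in N$ is critical, and $T_mN$ lies in the kernel of the Hessian. By (13), $T$ kills $C_m$ and has image in the $\omega$-orthogonal of $C_m$, which is $C_m$ itself. Thus $T^2=0$.

The subbundle $B=\Psi_{-1}(A)$ is a Dirac structure on a neighbourhood of $N$, and $B_m=(1+T)A_m$ for $m\in N$. If $\beta\in A_m$ and $(1+T)\beta\in A_m$, then
$$0=\omega((1+T)\beta,\beta)=|\beta|^2 .$$
So $A$ and $B$ are transverse along $N$, and therefore on an open disc bundle $U$, possibly of variable radius. Then $(E|_U;A,B)$ is a Manin triple, and $E|_U$ is a thickening of $C$.

If $E|_U$ is integrable, so is its subalgebroid $C$. Taking $C$ non-integrable [AM] gives a non-integrable double. ∎

### Proof of C(2)

The halves of Manin triples are exactly the left-symmetric algebroids, by Theorem A and the second example in §6.

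Suppose a thickening of $C$ is left-symmetric. Restrict the representation $\widehat\nabla$ of §5.1 to the subalgebroid $C$. It remains faithful by (6).

Conversely, let $\nabla^V$ be a faithful representation of $C$ on $V$. Choose finitely many sections $v_j$ spanning $V$. Choose finitely many functions $u_i$, including the constant $1$, whose differentials span $T^*N$. The family $\nu=(u_iv_j)_{i,j}$ is a section of a direct sum $Q$ of copies of $V$.

The bundle map $c\mapsto\nabla^Q_c\nu$ is injective. Indeed, if $\nabla_c^Q\nu=0$, then $\nabla^V_cv_j=0$ for all $j$, and then $\rho(c)u_i=0$ for all $i$. So $\nabla^V_c$ is the zero derivation, and $c=0$.

Let $S\subset Q$ be a complement to the image of this map, with projection $p:S\to N$. The algebroid $A=p^!C$ acts on $p^*Q$ by the pulled-back representation $\nabla'$. Define
$$\tilde\nu(y)=\nu(py)+y\quad(y\in S),\qquad \kappa:A\to p^*Q,\quad \kappa(e)=\nabla'_e\tilde\nu .$$
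Along the zero section we have $A=C\oplus S$ and $\kappa(c,y)=\nabla^Q_c\nu+y$. So $\kappa$ is invertible there, and hence on a disc bundle.

On that disc bundle put $\nabla_ee'=\kappa^{-1}\nabla'_e\kappa(e')$. Its commutator is
$$\kappa^{-1}[\nabla'_e,\nabla'_{e'}]\tilde\nu=\kappa^{-1}\nabla'_{[e,e']}\tilde\nu=[e,e'].$$
It is flat because $\nabla'$ is. So this thickening is left-symmetric. ∎

### Proof of C(3)

Suppose $a$ is injective at $m$. Choose $\mu$ with a critical point at $m$ and positive definite Hessian there. For $x,y\in A_m$, (13) gives
$$\omega(\exp(\tau T)x,y)=\tau\,\mathrm{Hess}_m\mu(ax,ay)+O(\tau^2).$$
For small $\tau\ne0$ this bilinear form is nondegenerate. So $\Psi_{-\tau}(A)$ is a Dirac complement to $A$ near $m$.

For the last assertion, take $A=M\times\mathbb R^2$ with frame $e_1,e_2$ and dual frame $e^1,e^2$. Let both anchors and both products be zero, and put $\varphi(e^1,e^2)=e_1$ and $\psi=0$. Admissibility is automatic in rank two, and (3) and (4) hold trivially. So $(A\oplus A^*,A)$ is a Manin pair. By B(3), $\varphi_r=\varphi\neq0$ for every local symmetric $r$. Hence $A$ has no Dirac complement on any nonempty open set. ∎
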